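\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rema}{Remark}

\def\b{\beta}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\newcommand\Cox{\hfill\rule{6pt}{6pt}\vskip 4mm}

\title{Stability and localisation of a growth process\\ with nearest-neighbour inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the growth process of Shcherbakov and Volkov, in which a site adsorbs the next particle with probability proportional to $\b^{u}$, where $u$ is the number of particles in its neighbourhood. For asymmetric interaction on a torus with $n$ sites and $0<\b<1$, we prove that the height differences are ergodic if $n$ is odd and null recurrent if $n$ is even. Only the case $n=3$ was known.

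For symmetric interaction and $0<\b<1$ we find all possible limits on an arbitrary finite graph. Almost surely the growth localises on a union of mutually non-adjacent cliques, and we determine exactly which unions, growth rates and final heights occur. For the torus this solves an open problem.
\end{abstract}

\noindent{\bf Keywords:} cooperative sequential adsorption, growth, interacting urns, localisation, Lyapunov function, fluid limit.

\noindent{\bf Subject classification:} primary 60J10, 60K35; secondary 60G17.

\section{Introduction}

\subsection{The model}

Let $V$ be a set of $n$ sites, let each site $i$ have a neighbourhood $U_i\subseteq V$, and fix $\b>0$. The growth process is the Markov chain of {\em heights} $\xi(t)\in\Z_+^V$, $t\in\Z_+$, started from an arbitrary non-random state. Between times $t$ and $t+1$ one particle is added at a site $J(t)$, where
\begin{equation}\label{model}
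\P\{J(t)=i\mid\F_t\}=p_i(t):=\frac{\b^{u_i(t)}}{\sum_{j\in V}\b^{u_j(t)}},\qquad u_i(t)=\sum_{j\in U_i}\xi_j(t),
\end{equation}
and $\F_t$ is the history up to time $t$. We call $u_i(t)$ the {\em potential} of site $i$. The neighbourhoods of interest are the following.
\begin{itemize}
\item[{\bf (A1)}] $U_i=\{i\}$;
\item[{\bf (A2)}] $U_i=\{i,i+1\}$, the asymmetric case;
\item[{\bf (A3)}] $U_i=\{i-1,i,i+1\}$, the symmetric case;
\item[{\bf (A4)}] $U_i=\{i\}\cup\{j: j\sim i\}$, where $\sim$ is adjacency in a finite graph $G$ with vertex set $V$.
\end{itemize}
In the first three cases $V=\{1,\dots,n\}$ is a torus, so indices are taken modulo $n$. Case (A3) is case (A4) for a cycle.

Shcherbakov and Volkov~\cite{SV} introduced cases (A1)--(A3), with $n=N+1$, as a variant of cooperative sequential adsorption (see~\cite{Evans}) in which sites have unlimited capacity. The model on a general graph is due to Menshikov and Shcherbakov~\cite{MS}. Adsorbed particles promote further adsorption near them if $\b>1$ and inhibit it if $\b<1$.

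\subsection{Stability}

On the torus, the differences $\zeta_i(t)=\xi_i(t)-\xi_n(t)$, $i<n$, form an irreducible Markov chain $\zeta(t)$ on $\Z^{n-1}$.

\begin{dfn}[\cite{SV}]
The growth process is {\em stable} if $\zeta$ is ergodic, by which we mean positive recurrent.
\end{dfn}

It is shown in~\cite{SV} that case (A1) is stable exactly when $\b<1$, and that no case is stable when $\b=1$. In case (A2) the chain $\zeta$ is transient for $\b>1$. The other results of~\cite{SV} on (A2) require $n=3$: the chain is then ergodic for $\b<1$ and escapes along a spiral for $\b>1$. Ergodicity is proved there with an explicit Lyapunov function on the plane. We know of no result on (A2) with $0<\b<1$ and $n\ge4$.

In case (A3) with $n\ge4$ and $\b\ne1$, the chain $\zeta$ is transient~\cite{SV}. For $\b>1$ the way it escapes is well understood. The growth localises on two adjacent sites (\cite{SV}, see also~\cite{CMSV}), and on a general connected graph it localises on a maximal clique~\cite{MS}. For $\b<1$, transience is obtained in~\cite{SV} by showing that one particular pattern of growth has positive probability when the initial profile is flat. This does not say what happens almost surely, and the classification of the limit behaviour on the torus is listed as an open problem in the survey~\cite[Section~3.2]{Survey}.

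The limit model ``$\b=0$'', where each particle goes to a site of minimal potential, was solved on the torus in~\cite{SVq} by combinatorial arguments. These do not apply for $\b>0$, when every site can adsorb at every step.

\subsection{Results}

Our first theorem describes the asymmetric case on a torus of any size.

\begin{thm}\label{asym}
Consider case {\rm(A2)} with $n\ge3$.
\begin{itemize}
\item[(1)] If $0<\b<1$ and $n$ is odd, then $\zeta$ is ergodic, and its return time to the origin has a finite exponential moment.
\item[(2)] If $0<\b<1$ and $n$ is even, then $\zeta$ is null recurrent. The Markov chain $(\xi_{i+2}(t)-\xi_i(t))_{i\in V}$ is ergodic, and for some $\sigma>0$
$$
\Big(\frac{\xi_i(\lfloor sT\rfloor)-sT/n}{\sqrt T}\Big)_{i\in V}\ \Longrightarrow\ \big((-1)^i\sigma\mathcal B(s)\big)_{i\in V}\qquad(T\to\infty)
$$
as processes in $s\ge0$, where $\mathcal B$ is a standard Brownian motion.
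\item[(3)] If $\b>1$, then almost surely there are a site $i_0$ and times $T_0<T_1<\dots$ such that, for each $r$, the sites which adsorb during $[T_r,T_{r+1})$ are exactly $i_0-r$ and $i_0-r-1$. Moreover, $\log_\b T_{r+1}\sim T_r$.
\end{itemize}
\end{thm}

Together with~\cite{SV}, this settles the stability question: the process is stable if and only if $\b<1$ and we are in case (A1), or in case (A2) with $n$ odd. Part (2) has a counterpart for $\b=0$ in~\cite{SVq}. Part (3) is the analogue of the spiral for all $n$.

For the symmetric case we need a definition.

\begin{dfn}\label{adm}
A non-empty set $S\subseteq V$ is a {\em cluster set} if the connected components $Q_1,\dots,Q_k$ of the subgraph induced by $S$ are cliques. Given integers $h_j\ge\xi_j(0)$, $j\notin S$, put
\begin{equation}\label{theta}
\theta_i=\frac{\b^{b_i}}{\sum_{i'\in Q_l}\b^{b_{i'}}}\quad(i\in Q_l),\qquad\text{where }\ b_i=\sum_{j\notin S,\ j\sim i}h_j .
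\end{equation}
The pair $(S,h)$ is {\em admissible} if $S$ is a cluster set and
\begin{equation}\label{shield}
\sum_{i\in S,\ i\sim j}\theta_i>1\qquad\text{for every }j\notin S .
\end{equation}
\end{dfn}

Let $S_\infty$ be the set of sites which adsorb infinitely many particles. We call the other sites {\em frozen}, and write $h^\infty_j$ for their final heights.

\begin{thm}\label{graph}
Consider case {\rm(A4)} on any finite graph, with $0<\b<1$.
\begin{itemize}
\item[(1)] Almost surely $(S_\infty,h^\infty)$ is admissible and, in the notation of Definition~\ref{adm} for this pair,
$$
\lim_{t\to\infty}\frac{\xi_i(t)}t=\frac{\theta_i}k\quad(i\in S_\infty),\qquad
\sum_{i\in Q_l}\xi_i(t)=\frac tk+O(\log t)\quad(1\le l\le k).
$$
\item[(2)] Every admissible pair is the value of $(S_\infty,h^\infty)$ with positive probability.
\end{itemize}
\end{thm}

On the torus this gives the classification asked for in~\cite{Survey}.

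\begin{thm}\label{sym}
Consider case {\rm(A3)} with $n\ge4$ and $0<\b<1$. Almost surely the set $\Lambda$ of frozen sites and their final heights $h=h^\infty$ have the following properties.
\begin{itemize}
\item[(i)] $\Lambda\neq\emptyset$, consecutive sites of $\Lambda$ are at distance $2$ or $3$, and distance $2$ occurs at least once.
\item[(ii)] If $j-3,\ j,\ j+3\in\Lambda$, then $2h_j<h_{j-3}+h_{j+3}$.
\item[(iii)] If $i-1,\ i+1\in\Lambda$, then $\xi_i(t)/t\to1/|\Lambda|$. If $i-1,\ i+2\in\Lambda$, then
$$
\frac{\xi_i(t)+\xi_{i+1}(t)}t\to\frac1{|\Lambda|},\qquad\frac{\xi_i(t)}{\xi_{i+1}(t)}\to\b^{\,h_{i-1}-h_{i+2}}.
$$
\end{itemize}
Conversely, every pair $(\Lambda,h)$ satisfying {\rm(i)}, {\rm(ii)} and $h_j\ge\xi_j(0)$ has positive probability. Every set $\Lambda$ satisfying {\rm(i)} has positive probability from every initial state.
\end{thm}

\begin{rema}
The answer differs from the one for $\b=0$ in~\cite{SVq}. There two adjacent sites can both freeze, a growing pair always shares its particles equally, and two growing pairs are never separated by just one frozen site. None of these three statements holds for $0<\b<1$.
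\end{rema}

Parts (1) and (2) of Theorem~\ref{asym} are proved by the fluid limit method (see~\cite{Dai,fmm}). Our fluid limit is a form of best-response dynamics, and its Lyapunov function is of the kind used for stable games in~\cite{HS}. The regeneration argument for even $n$ follows~\cite{SVq}. In the proof of Theorem~\ref{graph} we use the idea from~\cite{CMSV,MS} of bounding the probability of localisation from below and trying repeatedly. Condition~\eqref{shield} is a drift condition like those for inhibitory neural networks in~\cite{KMR}, and the quadratic form in Lemma~\ref{reduced} is the usual potential for fictitious play~\cite{MonS}. The main new work is to exclude sites which adsorb infinitely often at a vanishing rate.

\section{Proofs}

Write $m(t)=\min_i u_i(t)$ and $v_i(t)=u_i(t)-m(t)$. If $\b<1$, then
\begin{equation}\label{pv}
\b^{v_i(t)}/n\le p_i(t)\le\b^{v_i(t)} .
\end{equation}
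Let $A$ be the matrix with entries $A_{ij}=1_{\{j\in U_i\}}$, so that $u=A\xi$. The letters $c$ and $C$ denote positive constants which may change from line to line. Three standard criteria are collected in Section~\ref{crit}.

For non-empty $W\subseteq V$, let $\P^W$ be the law of the process in which particles are placed only in $W$, with probabilities proportional to $\b^{u_i}$. The potentials of all sites are updated as before. Put $\bar p(t)=\sum_{j\notin W}p_j(t)$, with $p_j$ still given by~\eqref{model}. Comparing the probabilities of finite paths and passing to the limit, we get
\begin{equation}\label{density}
\P\big(\Gamma\cap\{J(t)\in W\text{ for all }t<\tau\}\big)=\E^W\Big[1_\Gamma\prod_{t<\tau}(1-\bar p(t))\Big]
\end{equation}
for every stopping time $\tau\le\infty$ and every $\Gamma\in\F_\tau$.

\subsection{Proof of Theorem~\ref{asym}}

\subsubsection{Proof of parts (1) and (2)}

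Let $0<\b<1$. The process $v(t)$ is a Markov chain. It is a function of $\zeta(t)$, so it is irreducible, and its state space contains $0$. Put
$$
f(v(t))=\frac1n\sum_i v_i(t)=\frac2n\sum_i\xi_i(t)-m(t).
$$
This quantity changes by at most $1$ in a step.

\begin{lemma}\label{fluid}
For all sufficiently large $T$, if $f(v(0))\ge2T$ then $\E f(v(T))-f(v(0))\le-T/(2n^3)$.
\end{lemma}

{\sf Proof.} For a probability vector $q$ on $V$,
$$
q\cdot Aq=\frac12\sum_j(q_j+q_{j+1})^2=\frac2n+\frac12\sum_j\Big(q_j+q_{j+1}-\frac2n\Big)^2 .
$$
Suppose that $q_i=q_{i+\ell}=0$ for some $i$ and some odd $\ell\le n$. The alternating sum of the terms $q_j+q_{j+1}-2/n$ over $i\le j<i+\ell$ then equals $-2/n$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{gain}
q\cdot Aq\ge\frac2n+\frac2{n^3}.
\end{equation}
Thus \eqref{gain} holds if $n$ is odd and $q$ vanishes somewhere (take $\ell=n$). It also holds if $n$ is even and $q$ vanishes at an even site and at an odd site.

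Call a path of $T$ steps {\em regular} if each particle is placed at a site with $v_i\le\sqrt T$. By~\eqref{pv}, the path is irregular with probability at most $nT\b^{\sqrt T}$. It is therefore enough to show that, for large $T$, every regular path with $f(v(0))\ge2T$ satisfies
\begin{equation}\label{rise}
m(T)-m(0)\ge(2/n+1/n^3)T .
\end{equation}

Suppose instead that~\eqref{rise} fails for a sequence of such paths with $T\to\infty$. Along a subsequence, $v(0)/T\to z\in[0,\infty]^V$, and $(\xi(\lfloor sT\rfloor)-\xi(0))/T$ converges uniformly on $[0,1]$ to a Lipschitz function $x(s)$. Put
$$
y(s)=z+Ax(s),\qquad\mu(s)=\min_i y_i(s).
$$
The function $\mu$ is finite and Lipschitz, and it is the uniform limit of $(m(\lfloor sT\rfloor)-m(0))/T$.

Take $s\in(0,1)$ at which $x$ and $\mu$ are differentiable. Then $q=x'(s)$ is a probability vector. If $y_i(s)>\mu(s)$, regularity shows that $x_i$ is constant near $s$, so $q_i=0$. If $y_i(s)=\mu(s)$, the non-negative function $y_i-\mu$ has a minimum at $s$, so $(Aq)_i=\mu'(s)$. Hence $\mu'(s)=q\cdot Aq$.

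Along our paths $f(v(t))\ge T$ for all $t\le T$, so some site has $v_i(t)\ge T$. If $n$ is even, the sums of $v_i(t)$ over the even and over the odd sites are equal, so there is such a site of each parity. In the limit, $y_i(s)>\mu(s)$ at some site, and at a site of each parity when $n$ is even. So \eqref{gain} applies to $q$. Integrating, we get $\mu(1)-\mu(0)\ge2/n+2/n^3$, a contradiction. \Cox

By Lemma~\ref{fluid} and Theorem~\ref{foster}, the chain $v$ is ergodic and its hitting times have finite exponential moments. Now $v_{i+1}-v_i=\xi_{i+2}-\xi_i$, so $v$ and $(\xi_{i+2}-\xi_i)_{i\in V}$ determine each other. If $n$ is odd they also determine $\zeta$, and part (1) follows.

Let $n$ be even and put $Y(t)=\frac1n\sum_i(-1)^i\xi_i(t)$. Then
\begin{equation}\label{comb}
\Big|\xi_i(t)-\frac1n\sum_j\xi_j(t)-(-1)^iY(t)\Big|\le Cf(v(t)),
\end{equation}
and $\zeta(t)=0$ if and only if $v(t)=0$ and $Y(t)=0$.

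Let $\nu_0<\nu_1<\dots$ be the visits of $v$ to $0$. The sequences of sites chosen between successive visits are i.i.d. Rotating the torus by one site preserves their law and changes the sign of the increment of $Y$. So $Y(\nu_r)$ is a symmetric random walk on $n^{-1}\Z$ with finite variance. It is non-degenerate, because the choices $2,4,\dots,n$ form one excursion of $v$ and increase $Y$ by $1/2$.

Such a walk is recurrent and has infinite mean return time, so $\zeta$ is null recurrent. The longest of the first $T$ excursions has length $O(\log T)$ almost surely. The invariance principle therefore follows from~\eqref{comb}, Donsker's theorem for $Y(\nu_r)$ and the law of large numbers for $\nu_r$. \Cox

\subsubsection{Proof of part (3)}

Let $\b>1$. A particle at $i$ raises $u_i$ and $u_{i-1}$ only. Say that the process is in {\em position} $(i,g,\ell)$ if $u_i-u_{i-1}=g$ and $u_j\le u_i-\ell$ for all $j\ne i,i-1$.

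Start in such a position, with $g$ and $\ell$ large, and shift the potentials so that $u_i=0$. A {\em phase} lasts until site $i-1$ has adsorbed $g+\ell+1$ particles. Let $a$ and $b$ count the particles adsorbed in the phase at $i$ and at $i-1$. While no particle goes elsewhere,
$$
u_i=a,\qquad u_{i-1}=a+b-g,\qquad u_j\le b-\ell\quad(j\ne i,i-1).
$$
Call the phase {\em successful} if no particle goes elsewhere, the first $\lceil\b^g/g\rceil$ particles go to $i$, and the final value $a^*$ of $a$ is at most $g\b^g$.

Take $W=\{i-1,i\}$. Under $\P^W$, the number of particles placed at $i$ while $b$ keeps a given value is geometric with mean $\b^{g-b}$. So the last two requirements fail with $\P^W$-probability at most $C/g$. Next, $\bar p\le n\b^{\min(b,g)-\ell-a}$. When the second requirement holds, $b\ge1$ implies $a\ge3g$, and the sum of $\bar p$ over the phase is at most
$$
C\b^{-\ell}+C(g+\ell+1)\b^{-2g-\ell}\le C\ell\b^{-\ell}.
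$$
By~\eqref{density}, the phase fails with probability at most $C(1/g+\ell\b^{-\ell})$.

A successful phase ends in position $(i-1,g',\ell+1)$ with $g'\ge a^*-g\ge2g$. The failure probabilities of successive phases are thus summable. Hence there is an integer $g_*$ such that, if $g,\ell\ge g_*$, all subsequent phases succeed with probability at least $1/2$.

Such a position can be reached from any state with probability bounded below. Indeed, take a site $i$ of maximal potential and place $3g_*$ particles there. Each of these steps has probability at least $1/n$, and they lead to a position $(i,g,3g_*)$ with $g\ge0$. If $g<g_*$, place a further $g+g_*$ particles at $i-1$. Each of these steps has probability at least $\b^{-g_*}/n$, and they lead to a position $(i-1,g',g_*)$ with $g'\ge g_*$. By Lemma~\ref{levy}, an infinite run of successful phases occurs almost surely.

Let the $r$th phase of this run start at time $T_r$ and have parameters $g_r$ and $a_r^*$. Then $g_r\ge2^r$, $\log_\b a^*_r\sim g_r$ and $T_{r+1}-T_r\sim a_r^*$. Since $g_{r+1}\ge a^*_r-g_r$, we have $a^*_{r+1}/a^*_r\to\infty$, and so $T_{r+1}\sim a^*_r$. Also $g_{r+1}$ is a difference of two heights at time $T_{r+1}$, so $g_{r+1}\le T_{r+1}+O(1)$. Hence $g_{r+1}\sim T_{r+1}$, and $\log_\b T_{r+1}\sim g_r\sim T_r$. \Cox

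\subsection{Proof of Theorem~\ref{graph}}

From now on $0<\b<1$ and $A$ is symmetric. The sequence $J(t)$ depends on the initial state only through $u(0)$, and for the purpose of induction we allow any $u(0)\in\Z^V$. The main step is the following.

\begin{prop}\label{local}
For every finite graph and every $u(0)\in\Z^V$, the set $S_\infty$ is almost surely a cluster set.
\end{prop}

The plan is to take a largest cluster set $S$ whose potentials keep returning together to near the minimum. Most other sites either drift away from the minimum, or come near it and produce a larger such set. The exceptions are the {\em neutral} sites, whose neighbours in $S$ are exactly the sites of one clique. Their potentials relative to that clique are not affected by particles in $S$, but they can interact with each other on a much slower time scale. We first study a model of this slow motion.

\subsubsection{A process without self-interaction}

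Let $R$ be a non-empty finite set. Let $B$ be a symmetric matrix indexed by $R$, with entries in $\{-1,0,1\}$ and zero diagonal. Fix numbers $\kappa_j>0$, and for $w\in\Z^R$ put
$$
\pi_j(w)=\kappa_j\b^{w_j}\Big/\sum_{i\in R}\kappa_i\b^{w_i}.
$$
Given $w(0)\in\Z^R$ and random elements $I(0),I(1),\dots$ of $R$, define
$$
w_j(s+1)=w_j(s)+B_{j,I(s)},\qquad\mu(s)=\min_jw_j(s).
$$
Let $\G_s$ be generated by $I(0),\dots,I(s-1)$.

\begin{lemma}\label{reduced}
Suppose that $B$ has no zero row and that, for all $s$ and $j$,
\begin{equation}\label{approx}
\b^{0.1}\,\pi_j(w(s))\le\P\{I(s)=j\mid\G_s\}\le\b^{-0.1}\,\pi_j(w(s)).
\end{equation}
Let $\mathcal D$ be the event that $\inf_s\mu(s)>-\infty$ and every $j\in R$ is chosen infinitely often. Then $\P(\mathcal D)=0$.
\end{lemma}

{\sf Proof.} Say that a subset of $R$ is {\em $M$-low} at time $s$ if $w_j(s)-\mu(s)\le M$ for all its elements $j$. Call it {\em persistent} if, for some $M$, it is $M$-low at infinitely many times. Since $w_j-\mu$ changes by at most $2$ in a step, any prescribed sequence of $L$ choices from an $M$-low set has conditional probability at least some $\delta(M,L)>0$.

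\medskip
{\em Step 1. Almost surely on $\mathcal D$, no pair $\{i,j\}$ with $B_{ij}=-1$ is persistent.}

Suppose that such a pair is $M$-low at time $T$. Put $z_r=w_r(T)-\mu(T)\ge0$ for $r\in R$, and let $x(s)\in\Z_+^R$ count the choices made in the $s$ steps after time $T$. Define
$$
\Phi(s)=x(s)\cdot Bx(s)+2z\cdot x(s),\qquad D_s=w_{I(T+s)}(T+s)-\mu(T+s)\ge0 .
$$
The coordinates of $z+Bx(s)$ are $w_r(T+s)-\mu(T)$. Hence
\begin{equation}\label{phimu}
\Phi(s)\ge x(s)\cdot(z+Bx(s))\ge s\,[\mu(T+s)-\mu(T)].
\end{equation}
As $B$ is symmetric with zero diagonal,
$$
\Phi(s+1)-\Phi(s)=2[\mu(T+s)-\mu(T)]+2D_s .
$$
Combining the last two displays gives, for $s\ge1$,
\begin{equation}\label{mono}
\frac{\Phi(s+1)}{(s+1)(s+2)}\le\frac{\Phi(s)}{s(s+1)}+\frac{2D_s}{(s+1)(s+2)} .
\end{equation}
By~\eqref{approx}, $\E[D_s\mid\G_{T+s}]\le C_0$ for a constant $C_0$.

With probability at least $\delta(M,2L)$, the first $2L$ choices after $T$ consist of $L$ choices of $i$ and $L$ choices of $j$. Then $\Phi(2L)\le-2L^2+4ML$. Take $L$ so large that this is at most $-2L(2L+1)/3$ and that $2C_0/(2L+1)\le1/12$. By Markov's inequality, with conditional probability at least $1/2$ the last terms in~\eqref{mono}, summed over $s\ge2L$, give at most $1/6$. In that case \eqref{phimu} yields $\mu(T+s)-\mu(T)\le-(s+1)/6$ for all $s\ge2L$.

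So $\P(\mathcal D^c\mid\G_T)\ge\delta(M,2L)/2$ whenever the pair is $M$-low. Step 1 now follows from Lemma~\ref{levy}.

\medskip
{\em Step 2.} Call $S\subseteq R$ {\em null} if $B$ vanishes on $S\times S$. Some singleton is persistent, so there is a non-empty persistent null set which is maximal under inclusion. Fix a non-empty null set $S$ and $d\in\Z_+^S$. Let $\mathcal D'$ be the part of $\mathcal D$ on which $S$ is a maximal persistent null set and $(w_i-\mu)_{i\in S}=d$ at infinitely many times. Countably many such events cover $\mathcal D$, so it suffices to prove $\P(\mathcal D')=0$.

For $j\notin S$ let $a_j^\pm$ be the sum of $\kappa_i\b^{d_i}$ over those $i\in S$ with $B_{ji}=\pm1$. Call $j$
\begin{itemize}
\item {\em neutral} if $a^+_j=a^-_j=0$;
\item {\em repelled} if $a^+_j>\b^{-3/4}a^-_j$;
\item {\em attracted} otherwise, in which case $a_j^->0$.
\end{itemize}
Since $B$ has no zero row, some site is repelled or attracted. Almost surely on $\mathcal D'$, the set $S\cup\{j\}$ is not persistent for any neutral $j$ (by maximality) or any attracted $j$ (by Step 1).

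Let $K\ge\max_id_i$ be a large integer. Constants below do not depend on $K$. Since $a_j^+>a_j^-$ for repelled $j$, we can fix $L$ such that choosing each $i\in S$ exactly $\lfloor L\kappa_i\b^{d_i}\rfloor$ times raises every repelled coordinate of $w$ by at least $2K$. Let $L'$ be the total number of these choices.

Almost surely on $\mathcal D'$ there are infinitely many times $T$ at which $(w_i-\mu)_{i\in S}=d$ and $w_j-\mu>K+L'$ for all neutral and attracted $j$. Take such a time and put $X_j(s)=w_j(s)-\mu(T)$. With probability at least some $\delta>0$, independent of $T$, the next $L'$ choices are those just described. After them $X_i=d_i$ on $S$, $X_j>K$ off $S$, and $X_j\ge2K$ for repelled $j$.

From that moment run the process up to the first time $\tau$ at which $X_j\le K$ for some $j\notin S$, or a repelled or attracted site has just been chosen. Before $\tau$ we still have $X_i=d_i$ on $S$, and each $j\notin S$ is chosen with probability at most $C\b^{X_j}$. Put $Z=\sum_{i\in S}\kappa_i\b^{d_i}$. The conditional probabilities $P_j^\pm$ that $X_j$ moves by $\pm1$ then satisfy
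$$
\b^{0.1}a_j^\pm/Z-C\b^K\le P_j^\pm\le\b^{-0.1}a_j^\pm/Z+C\b^K .
$$
Also
$$
\E\big[\b^{\gamma(X_j(s+1)-X_j(s))}\mid\G_s\big]=1+(1-\b^\gamma)(\b^{-\gamma}P_j^--P_j^+).
$$
For large $K$, this is at least $1+c$ if $j$ is attracted and $\gamma=1$, because $\b^{-0.9}>\b^{-0.85}$. It is at most $1-c$ if $j$ is repelled and $\gamma=1/2$, because $\b^{0.1}>\b^{0.15}$.

By Lemma~\ref{stop}, the expected sum of $\b^{X_j}$ over the steps before $\tau$ is at most $C\b^K$ for each repelled or attracted $j$. So the probability that such a site is chosen at one of these steps is at most $C\b^K$. By the same lemma, the probability that a repelled site has $X_j(\tau)\le K$ is at most $C\b^{K/2}$.

Fix $K$ large. With probability at least $1/2$, either $\tau=\infty$, in which case $\mathcal D$ fails, or $S\cup\{j\}$ is $K$-low at time $\tau$ for a neutral or attracted $j$. Let $\Gamma_T$ be the event that $\mathcal D$ fails or some such set is $K$-low after time $T$. Almost surely on $\mathcal D'$ we have shown that $\P(\Gamma_T\mid\G_T)\ge\delta/2$ for infinitely many $T$. By Lemma~\ref{levy} all the $\Gamma_T$ occur, so one of the sets $S\cup\{j\}$ is persistent. Hence $\P(\mathcal D')=0$. \Cox

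\subsubsection{Cliques and neutral sites}\label{neutral}

We return to the graph $G$. Fix a cluster set $S$ with cliques $Q_1,\dots,Q_k$, choose a site $i_l\in Q_l$ for each $l$, and put $\eta_l=u_{i_l}$. Let $R$ be a possibly empty set of neutral sites. Let $V_l$ consist of $Q_l$ and the sites of $R$ adjacent to it, and put $W=S\cup R$. In this subsection the process has law $\P^W$.

A particle in $V_l$ raises $\eta_l$ by one and leaves the other coordinates of $\eta$ unchanged. For $j\in V_l$ put $w_j=u_j-\eta_l$. A particle at $j'\in V_{l'}$ changes $w_j$ by
\begin{equation}\label{B}
B_{jj'}=A_{jj'}-1_{\{l=l'\}} .
\end{equation}
This matrix is symmetric, has entries in $\{-1,0,1\}$ and has zero diagonal. Its rows and columns indexed by $S$ vanish. So $w_i$ is constant for $i\in S$, and $w$ changes only when a particle is placed in $R$.

Put
$$
c_l^0=\sum_{i\in Q_l}\b^{w_i}\ge1,\qquad c_l=\sum_{j\in V_l}\b^{w_j}.
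$$
The next particle goes to $V_l$ with probability $P_l\propto c_l\b^{\eta_l}$. Given this, it goes to $j\in V_l$ with probability $q_j=\b^{w_j}/c_l$. For $K\ge0$ let
$$
\tau_K=\inf\{t:\ w_j(t)\le K\text{ for some }j\in R\}.
$$
Before $\tau_K$ we have $c_l^0\le c_l\le c_l^0+n\b^K$. We measure the imbalance between the cliques by
$$
y_l=\eta_l-\frac1k\sum_{l'}\eta_{l'},\qquad H=\exp\Big(\frac{|y|}{4k}\Big),
$$
where $|\cdot|$ is the Euclidean norm. Unless stated otherwise, constants in this subsection depend only on $G$, $\b$, $S$ and $(w_i)_{i\in S}$.

\begin{lemma}\label{spread}
There are $\rho<1$ and $C$ such that $\E^W[H(t+1)\mid\F_t]\le\rho H(t)+C$ on $\{t<\tau_K\}$.
\end{lemma}

{\sf Proof.} Let $y_*=\min_ly_l$. Since $\sum_l y_l=0$, we have $y_*\le-|y|/k$. Since $P_l\le C\b^{y_l-y_*}$, we have $\sum_lP_ly_l\le y_*+C$. So the expected increment of $|y|^2$ is at most
$$
2\sum_lP_ly_l+1\le-2|y|/k+C .
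$$
By concavity of the square root, the expected increment of $|y|$ is at most $-1/(2k)$ when $|y|$ is large. The increments of $|y|$ are bounded by $1$, and $e^x\le1+x+x^2$ for $|x|\le1$. The claim follows with $\rho=1-1/(16k^2)$. \Cox

Now let $R\ne\emptyset$, and put $\kappa_j=1/c_l^0$ for $j\in R\cap V_l$. Let $I(0),I(1),\dots$ be the sites of $R$ which adsorb at the steps $t<\tau_K$, listed in order. If $\tau_K<\infty$, continue this sequence by drawing each further term with the exact probabilities $\pi_j$, updating $w$ by the matrix $B$. As before, $\G_s$ is generated by $I(0),\dots,I(s-1)$ alone. It is important that $\G_s$ does not reveal $y$.

\begin{lemma}\label{filter}
For each $H_0$ there are $K_0$ and $C_2$ with the following property. If $K\ge K_0$, $\tau_K>0$ and $H(0)\le H_0$, then the sequence $I(s)$ is infinite and satisfies~\eqref{approx}, and
$$
\E^W[H(\tau_K);\ \tau_K<\infty]\le C_2 .
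$$
\end{lemma}

{\sf Proof.} Let $\sigma_0=0$, and let $\sigma_s$ be the time just after the $s$th particle is placed in $R$. We first study $\sigma=\sigma_1$, for an arbitrary value of $H(0)$. Before $\sigma$ the numbers $q_j$ are constant, and
$$
\eps:=\sum_{j\in R}q_j\le n\b^K .
$$
By Lemma~\ref{spread}, until $\sigma$ the process keeps returning to a bounded range of $H$ with bounded mean return times. At each such visit the chance of a particle in $R$ is bounded below. Hence $\E^W\sigma<\infty$.

Let $N_l$ be the number of particles placed in $V_l$ up to time $\sigma$. For $j\in R\cap V_l$,
\begin{align}
\P^W\{I(0)=j\}&=q_j\,\E^W\sum_{t<\sigma}P_l(t)=q_j\,\E^WN_l,\label{wald}\\
\E^W[H(\sigma);\,I(0)=j]&\le2q_j\,\E^W\sum_{t<\sigma}H(t)\le Cq_j\,(H(0)+\E^W\sigma).\label{Hs}
\end{align}
The last inequality is obtained by summing Lemma~\ref{spread} over $t<\sigma$. Since $N_l-\sigma/k=y_l(\sigma)-y_l(0)$ and $|y|\le4kH$, summing \eqref{Hs} over $j$ gives
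\begin{equation}\label{Nl}
|\E^WN_l-\E^W\sigma/k|\le C\,(H(0)+\eps\,\E^W\sigma).
\end{equation}
Multiply \eqref{Nl} by $q_j$ and sum over $j\in R$. By~\eqref{wald},
$$
|1-\eps\,\E^W\sigma/k|\le C\eps\,(H(0)+\eps\,\E^W\sigma).
$$
For large $K$ this implies $\eps\,\E^W\sigma\le C(1+\eps H(0))$. As $H(0)\ge1$, the last two displays then give $|\eps\,\E^WN_l-1|\le C\eps H(0)$. Returning to \eqref{wald} and \eqref{Hs}, we find $C_1\ge1$ such that
\begin{equation}\label{cycle}
\begin{aligned}
\big|\P^W\{I(0)=j\}-q_j/\eps\big|&\le C_1\eps H(0)\cdot q_j/\eps,\\
\E^W[H(\sigma);\,I(0)=j]&\le C_1(1+\eps H(0))\cdot q_j/\eps .
\end{aligned}
\end{equation}

Put $\bar H_s=\E^W[H(\sigma_s)\mid\G_s]$. On the event $\{\sigma_s<\tau_K\}\in\G_s$, apply~\eqref{cycle} at time $\sigma_s$ and take conditional expectations given $\G_s$. The current values of $q_j$ and $\eps$ are $\G_s$-measurable, and the bounds are affine in $H(\sigma_s)$. So \eqref{cycle} holds for $I(s)$ and $H(\sigma_{s+1})$ conditionally on $\G_s$, with $\bar H_s$ in place of $H(0)$. Dividing the second bound by the lower bound on the probability given by the first,
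$$
\bar H_{s+1}\le\frac{C_1(1+\eps\bar H_s)}{1-C_1\eps\bar H_s}\qquad\text{if }C_1\eps\bar H_s<1 .
$$
Put $C_2=\max(H_0,3C_1)$ and take $K$ so large that $C_1C_2n\b^K\le1/2$. By induction, $\bar H_s\le C_2$ whenever $\sigma_s\le\tau_K$.

On $\{\sigma_s<\tau_K\}$ we therefore have
$$
\P^W\{I(s)=j\mid\G_s\}=(1+O(\b^K))\,q_j/\eps=(1+O(\b^K))\,\pi_j(w(\sigma_s)),
$$
which gives~\eqref{approx} for large $K$. Finally, a finite $\tau_K$ equals one of the $\sigma_s$, and $\{\tau_K=\sigma_s\}\in\G_s$. Hence
$$
\E^W[H(\tau_K);\tau_K<\infty]=\sum_s\E^W[\bar H_s;\tau_K=\sigma_s]\le C_2 .
$$
\Cox

\subsubsection{Proof of Proposition~\ref{local}}

We use induction on $n$. If $V$ is a cluster set, then so are its non-empty subsets and there is nothing to prove. Assume that it is not.

Suppose that site $j$ adsorbs nothing after time $T$. By~\eqref{density}, on this event the law of the process after $T$ is absolutely continuous with respect to $\P^{V\setminus\{j\}}$. The latter describes the growth process on a smaller graph, so $S_\infty$ is then almost surely a cluster set. It remains to prove that the event $\mathcal E=\{S_\infty=V\}$ has probability zero.

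\medskip
{\em Step 1. A maximal cluster set.} Now call a set {\em $M$-low} at time $t$ if $v_i(t)\le M$ for all its elements, and define persistence as before. Subsets of persistent sets are persistent, and some singleton is persistent. Call a persistent cluster set {\em extremal} if it has the largest number of cliques among persistent cluster sets and, subject to this, the largest size.

Fix a cluster set $S$ with cliques $Q_1,\dots,Q_k$, and fix $d\in\Z_+^S$. Let $\mathcal E'$ be the part of $\mathcal E$ on which $S$ is extremal and $(v_i)_{i\in S}=d$ at infinitely many times. It suffices to prove $\P(\mathcal E')=0$.

We use the notation of Section~\ref{neutral}, with $R$ the set of all neutral sites. For $i\in Q_l$ and $j\notin W$ put
$$
\theta_i=\b^{d_i}\Big/\sum_{i'\in Q_l}\b^{d_{i'}},\qquad\theta_{jl}=\sum_{i\in Q_l,\ i\sim j}\theta_i .
$$
Call $j\notin W$ {\em repelled} if $\sum_l\theta_{jl}>1$ and {\em attracted} otherwise.

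If $j$ is neutral, then $S\cup\{j\}$ is a larger cluster set with $k$ cliques. If $j$ is attracted, then $\theta_{jl}<1$ for every $l$, since otherwise $j$ would be neutral. In that case $S\cup\{j\}$ contains $k+1$ pairwise non-adjacent sites, and these form a cluster set with $k+1$ cliques. Consequently,
\begin{equation}\label{notpers}
\text{on $\mathcal E'$, $S\cup\{j\}$ is not persistent for any neutral or attracted $j$.}
\end{equation}

If $W=V$, then $R\ne\emptyset$, because $V$ is not a cluster set. In this case we may also assume that the matrix~\eqref{B}, restricted to $R$, has no zero row. Indeed, a zero row $j$ makes $w_j$ constant in time, and then \eqref{notpers} shows that $\mathcal E'$ is empty.

\medskip
{\em Step 2. Test functions.} For each $j\notin W$ we choose a probability vector $(\lambda_{jl})_{l\le k}$ and put
$$
X_j=u_j-\sum_l\lambda_{jl}\eta_l,\qquad F_j=\b^{\gamma X_j},\qquad
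\phi_{jl}=\b^{-\gamma\lambda_{jl}}(1-\theta_{jl}+\theta_{jl}\b^\gamma).
$$
Here $\phi_{jl}$ is the mean factor by which $F_j$ changes when a particle is placed in $Q_l$ according to $\theta$. Under $\P^W$ the increments of $X_j$ are bounded by $1$.

For repelled $j$ take $\lambda_{jl}=\theta_{jl}/\sum_{l'}\theta_{jl'}$. Whenever $\lambda_{jl}>0$ we have $\lambda_{jl}<\theta_{jl}$, so $\phi_{jl}<1$ for small $\gamma>0$. Fix $\gamma\in(0,1)$ so small that all these inequalities hold and $\b^{-\gamma}\rho\le1$, with $\rho$ from Lemma~\ref{spread}.

For attracted $j$ we choose the weights so that $\phi_{jl}>1$ for all $l$. By Jensen's inequality $\phi_{jl}\ge\b^{\gamma(\theta_{jl}-\lambda_{jl})}$, with strict inequality if $0<\theta_{jl}<1$. If $\sum_l\theta_{jl}<1$, take $\lambda_{jl}>\theta_{jl}$ for all $l$. If $\sum_l\theta_{jl}=1$, start from $\lambda_{jl}=\theta_{jl}$ and move a little weight from one index with $\theta_{jl}>0$ to all the others.

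\medskip
{\em Step 3. Estimates under $\P^W$.} Let $K$ be a large integer. Constants below do not depend on $K$. Call a state {\em prepared} if
\begin{itemize}
\item $u_i-u_{i'}=d_i-d_{i'}$ for all $i,i'\in S$;
\item $w_j>K$ for neutral $j$, $X_j>K$ for attracted $j$, and $X_j\ge2K$ for repelled $j$.
\end{itemize}
Start from a prepared state, and let $\tau$ be the minimum of $\tau_K$ and the first time that $X_j\le K$ for some $j\notin W$. Put $g_j=\sum_{l:\,\lambda_{jl}>0}P_l\le1$.

Before $\tau$, the law of a particle which goes to $V_l$ is within $C\b^K$ of the law $\theta$ on $Q_l$. If $\lambda_{jl}=0$, such a particle cannot increase $F_j$. So for large $K$, on $\{t<\tau\}$,
\begin{align*}
\E^W[F_j(t+1)\mid\F_t]&\le(1-c\,g_j(t))F_j(t)&&\text{if $j$ is repelled},\\
\E^W[F_j(t+1)\mid\F_t]&\ge(1+c)F_j(t)&&\text{if $j$ is attracted}.
\end{align*}
A weighted geometric mean is at most its largest term, so before $\tau$ we also have
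$$
p_j\le\frac{\b^{X_j}\prod_l\b^{\lambda_{jl}\eta_l}}{\sum_{i\in W}\b^{u_i}}\le\b^{X_j}g_j\le g_jF_j\qquad(j\notin W).
$$
Lemma~\ref{stop} now gives
\begin{equation}\label{est1}
\E^W\sum_{t<\tau}\bar p(t)\le C\b^{\gamma K},\qquad
\P^W\{\tau<\infty,\ X_j(\tau)\le K\}\le\b^{\gamma K}\ \text{ for repelled }j .
\end{equation}
For attracted $j$ it gives $\E^W\sum_{t<\tau}F_j(t)\le C\b^{\gamma K}$.

Next we bound the imbalance at time $\tau$. Let $j$ be attracted. By Lemma~\ref{spread} and the choice of $\gamma$, on $\{t<\tau\}$,
$$
\E^W[F_j(t+1)H(t+1)\mid\F_t]\le\b^{-\gamma}F_j(t)(\rho H(t)+C)\le F_j(t)H(t)+CF_j(t).
$$
The value $H(0)$ is determined by $d$. Summing over $t$ and using Fatou's lemma, we get $\E^W[F_j(\tau)H(\tau);\tau<\infty]\le C\b^{\gamma K}$. As $F_j(\tau)\ge\b^{\gamma K}$ when $X_j(\tau)\le K$, this proves the first of the bounds
\begin{equation}\label{est2}
\E^W[H(\tau);\ \tau<\infty,\ X_j(\tau)\le K]\le C,\qquad\E^W[H(\tau);\ \tau=\tau_K<\infty]\le C .
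\end{equation}
The second follows from Lemma~\ref{filter}, and is trivial if $R=\emptyset$.

Fix $K$ and $M$ large. By \eqref{est1}, \eqref{est2} and Markov's inequality, with $\P^W$-probability at least $1/2$ we have $\sum_{t<\tau}\bar p(t)\le1/2$ together with one of the following:
\begin{itemize}
\item[(a)] $\tau=\infty$;
\item[(b)] $\tau<\infty$, $H(\tau)\le M$, and at time $\tau$ a neutral site $j$ has $w_j\le K$ or an attracted site $j$ has $X_j\le K$.
\end{itemize}
By~\eqref{density}, with $\P$-probability at least $1/4$ all particles before $\tau$ go to $W$ and (a) or (b) holds.

In case (a) the event $\mathcal E$ fails almost surely. This is clear if $W\ne V$. If $W=V$, then $\tau_K=\infty$, and it follows from Lemmas~\ref{filter} and~\ref{reduced}.

In case (b), all potentials at time $\tau$ are at least $\min_l\eta_l-\max_id_i$. Those in $S\cup\{j\}$ are at most $\max_l\eta_l+K+\max_id_i$. Since $H(\tau)\le M$, the set $S\cup\{j\}$ is $M'$-low, where $M'$ depends only on $k$, $K$, $M$ and $d$.

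\medskip
{\em Step 4. Reaching a prepared state.} For an integer $L$, choose integers $n_i\ge0$, $i\in S$, with $\sum_{i\in Q_l}n_i=L$ and $|n_i-L\theta_i|\le1$. Consider placing $n_i$ particles at each $i\in S$. This raises every potential in $W$ by $L$, and it lowers no $X_j$ by more than $L$. For repelled $j$ it raises $X_j$ by at least $L(\sum_l\theta_{jl}-1)-n$. Fix $L$ so that the last quantity is at least $2K+\max_id_i$ for all repelled $j$.

By~\eqref{notpers}, on $\mathcal E'$ there are infinitely many times $T$ at which $(v_i)_{i\in S}=d$ and $v_j>K+L+\max_id_i$ for all neutral and attracted $j$. From such a time, the $kL$ placements above lead to a prepared state. By~\eqref{pv}, they have probability at least some $\delta>0$ independent of $T$.

Let $\Gamma_T$ be the event that $\mathcal E$ fails or that, after time $T$, the set $S\cup\{j\}$ is $M'$-low for some neutral or attracted $j$. By Step 3, on $\mathcal E'$ we have $\P(\Gamma_T\mid\F_T)\ge\delta/4$ for infinitely many $T$. By Lemma~\ref{levy}, almost surely on $\mathcal E'$ all the $\Gamma_T$ occur. This contradicts~\eqref{notpers}, so $\P(\mathcal E')=0$. \Cox

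\subsubsection{Identification of the limits}

Fix a cluster set $S$ and an initial state $x\in\Z_+^V$, and put $h_j=x_j$ for $j\notin S$. We use Section~\ref{neutral} with $R=\emptyset$, so that $W=S$.

Under $\P^S$ the process $y(t)$ is an irreducible Markov chain. By Lemma~\ref{spread} it is ergodic and $\sup_t\E^SH(t)<\infty$. The Borel--Cantelli lemma gives $|y(t)|=O(\log t)$, so each clique adsorbs $t/k+O(\log t)$ particles by time $t$. Given the sequence of cliques, the sites within them are chosen independently with the probabilities~\eqref{theta}. Hence, $\P^S$-almost surely,
$$
\frac{\xi_i(t)}t\to\frac{\theta_i}k\quad(i\in S),\qquad
\frac{u_j(t)-\eta_1(t)}t\to\frac1k\Big(\sum_{i\in S,\ i\sim j}\theta_i-1\Big)\quad(j\notin S).
$$

If~\eqref{shield} holds, then $\bar p(t)\le\sum_{j\notin S}\b^{u_j(t)-\eta_1(t)}$ is summable, so $\prod_t(1-\bar p(t))>0$ almost surely.

Suppose that~\eqref{shield} fails at $j$. At the return times of $y$ to $y(0)$, the quantity $u_j-\eta_1$ is a random walk with integrable increments. Their mean is at most $0$, by the limit above. Such a walk returns below a fixed level infinitely often. At those times $\bar p$ is bounded away from $0$, so $\prod_t(1-\bar p(t))=0$ almost surely.

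By~\eqref{density}, the event that all particles go to $S$ has positive probability if and only if \eqref{shield} holds. On this event the asymptotics found under $\P^S$ hold almost surely. By Proposition~\ref{local}, almost surely such an event occurs from some time onwards, with $S=S_\infty$. There are countably many choices of this time, of the state at this time and of $S$, so part (1) of Theorem~\ref{graph} follows from the Markov property.

For part (2), let $(S,h)$ be admissible. The state equal to $h$ off $S$ and to $\xi(0)$ on $S$ is reached with positive probability. From there, all particles go to $S$ with positive probability. \Cox

\subsection{Proof of Theorem~\ref{sym}}

We list the admissible pairs on a cycle with $n\ge4$ sites. Cliques have one or two sites, and $V$ is not a cluster set, so $\Lambda=V\setminus S$ is non-empty. Each neighbour contributes at most $1$ to the sum in~\eqref{shield}, so both neighbours of a frozen site must lie in $S$. Thus consecutive frozen sites are at distance $2$ or $3$, and $k=|\Lambda|$.

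Given this, \eqref{shield} holds automatically at a frozen site next to a one-site clique. If the frozen site $j$ lies between two pairs, it reads
$$
\frac{\b^{h_j}}{\b^{h_j}+\b^{h_{j-3}}}+\frac{\b^{h_j}}{\b^{h_j}+\b^{h_{j+3}}}>1 .
$$
This is equivalent to $\b^{2h_j}>\b^{h_{j-3}+h_{j+3}}$, that is, to (ii). If all the distances were $3$, summing (ii) over $\Lambda$ would give $0<0$. Hence the admissible pairs are exactly those satisfying (i), (ii) and $h_j\ge\xi_j(0)$, and (iii) follows from~\eqref{theta} and Theorem~\ref{graph}.

Finally, let $\Lambda$ satisfy (i). Cutting $\Lambda$ at the distances equal to $2$ splits it into progressions $j_0,\,j_0+3,\dots,\,j_0+3r$. On each of them put $h_{j_0+3s}=s^2+\max_i\xi_i(0)$. Then (ii) holds, so $\Lambda$ has positive probability. \Cox

\section{Criteria}\label{crit}

The first statement is the standard form of Foster's criterion for bounded jumps; see~\cite[Chapter~2]{fmm} and~\cite{Hajek}.

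\begin{thm}\label{foster}
Let $X_t$ be an irreducible Markov chain on a countable set, and let $f\ge0$ be a function such that $f(X_t)$ has uniformly bounded increments. Suppose that for some $T\ge1$ and $c>0$,
$$
\E[f(X_T)-f(X_0)\mid X_0=x]\le-c
$$
for all $x$ outside a finite set. Then the chain is ergodic, and all hitting and return times of states have a finite exponential moment.
\end{thm}

\begin{lemma}\label{levy}
Let $\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ be events in $\sigma(\bigcup_t\F_t)$. Almost surely on the event $\{\limsup_T\P(\Gamma_T\mid\F_T)>0\}$, all the $\Gamma_T$ occur.
\end{lemma}

{\sf Proof.} For $T\ge r$ we have $\P(\Gamma_T\mid\F_T)\le\P(\Gamma_r\mid\F_T)$. By L\'evy's zero--one law, the right side tends to $1_{\Gamma_r}$. \Cox

\begin{lemma}\label{stop}
Let $0<\b<1$ and $\gamma,c>0$. Let $X_t$ be an adapted process with increments bounded by $1$ and non-random $X_0>K$. Let $\tau$ be a stopping time such that $X_t>K$ for $t<\tau$, and put $F_t=\b^{\gamma X_t}$.
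\begin{itemize}
\item[(a)] If $\E[F_{t+1}\mid\F_t]\le(1-cg_t)F_t$ on $\{t<\tau\}$, where $g_t\ge0$ is adapted, then
$$
\E\sum_{t<\tau}g_tF_t\le F_0/c,\qquad\P\{\tau<\infty,\ X_\tau\le K\}\le\b^{\gamma(X_0-K)} .
$$
\item[(b)] If $\E[F_{t+1}\mid\F_t]\ge(1+c)F_t$ on $\{t<\tau\}$, then $\E\sum_{t<\tau}F_t\le\b^{\gamma(K-1)}/c$.
\end{itemize}
\end{lemma}

{\sf Proof.} Sum the assumed inequality over $t<\tau\wedge T$, use $0\le F_{\tau\wedge T}\le\b^{\gamma(K-1)}$, and let $T\to\infty$. The second bound in (a) is Markov's inequality for the supermartingale $F_{\tau\wedge T}$. \Cox

\end{document}
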